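\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Pseudo-collars by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guilbault's existence theorem for pseudo-collars, in the stronger form due to Guilbault and Tinsley: dimension six is allowed, and nothing is assumed about $\pi_2$ at infinity. The proof rests on general position, duality and elementary homotopy theory. It uses no handle theory, Whitney lemma, plus construction or $s$-cobordism theorem.
\end{abstract}

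\maketitle

\section{Introduction}

The structure theory of ends of high-dimensional manifolds grew out of Siebenmann's thesis, which decides when an end is a product.

\begin{theorem}[Siebenmann \cite{Si}]\label{sieb}
Let $M$ be a one ended open manifold of dimension $n\geq 6$. Some neighborhood of infinity in $M$ is the product of a closed manifold with $[0,\infty)$ exactly when $M$ is inward tame, its fundamental group at infinity is stable, and the obstruction $\sigma_\infty(M)$ vanishes.
\end{theorem}

For ends whose fundamental group is not stable, Guilbault \cite{G} proposed a substitute for the product structure. A manifold $U$ with compact boundary is a \emph{homotopy collar} if $\partial U\hookrightarrow U$ is a homotopy equivalence. It is a \emph{pseudo-collar} if, in addition, it has arbitrarily small neighborhoods of infinity that are homotopy collars. A manifold having a pseudo-collar neighborhood of infinity is \emph{pseudo-collarable}. Our purpose is to give a simple proof of the following result. As in \cite{G}, manifolds are PL.

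\begin{main}
Let $M$ be a one ended manifold of dimension $n\geq 6$ with compact, possibly empty, boundary. Suppose that
\begin{enumerate}
\item $M$ is inward tame,
\item $\pi_1(\varepsilon(M))$ is perfectly semistable, and
\item $\sigma_\infty(M)=0$.
\end{enumerate}
Then $M$ is pseudo-collarable.
\end{main}

The Main Existence Theorem of \cite{G} is the special case in which $M$ is open, $n\geq7$, and $\pi_2(\varepsilon(M))$ is semistable. The form stated here is due to Guilbault and Tinsley \cite{GT3}. Conditions (1)--(3) are also necessary \cite[Theorem 2]{G}.

The earlier proofs follow Siebenmann's plan. They raise the connectivity of a pair $(U,\partial U)$ to $n-3$, one dimension at a time, using handle cancellation and the Whitney lemma. They then identify a projective module in dimension $n-2$, make it free, and slide handles until some of them form a basis. These last handles have codimension two, so removing them disturbs fundamental groups. In \cite{G} this difficulty is overcome with the hypothesis on $\pi_2$. In \cite{GT3} it is overcome by embedding a plus cobordism, by means of the $s$-cobordism theorem; a direct construction of that embedding was given later in \cite{GT4}. The extensions in \cite{Gu,GT5} build on the same arguments.

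We treat codimension two \emph{first}. By duality, the cohomology of $(U,\partial U)$ in dimension $n-2$ is locally finite homology in dimension $2$, and this can be killed by adding $2$-cells and $3$-cells to a small neighborhood of infinity. No basis is involved, since any finite generating set will do. What remains has codimension at least three, and is removed all at once by general position.

Several ingredients are borrowed, and we prove each in the form we need. Lemma~\ref{embed} is a relative version of Stallings' theorem on embedding up to homotopy \cite{St}; see also \cite{DR}. Section~\ref{groups} condenses Lemmas 7 and 8 of \cite{G}, which in turn adapt \cite{Si}. Lemma~\ref{wall} is Wall's argument for lowering the dimension of a complex \cite{W}. Enlarging a neighborhood of infinity by $3$-cells is an idea from \cite{G}. Correcting $2$-cells by spheres goes back to Quillen's plus construction, and is the homotopy theoretic counterpart of the spherical alterations of \cite{GT4}. The relation between tameness and locally finite homology is a theme of \cite{HR}. Our contribution is the reversal of the order of the steps, together with Proposition~\ref{key}, which makes the reversal possible.

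Sections~\ref{background} and \ref{embedding} collect the tools. Section~\ref{outline} divides the proof into three steps, which occupy Sections~\ref{groups}--\ref{collars}. We close with some questions.

\section{Ends of manifolds: definitions and background}\label{background}

From now on $M$ is a connected manifold satisfying the hypotheses of the Main Theorem. A \emph{clean neighborhood} is a connected codimension $0$ submanifold $U\subset\inte M$, closed in $M$, such that $M\setminus U$ is nonempty and has compact closure. Since $M$ is one ended, it has a \emph{cofinal} sequence of clean neighborhoods, that is, a sequence with $U_{i+1}\subset\inte U_i$ and $\bigcap U_i=\emptyset$. We suppress base points and base paths. Changing them alters a homomorphism by a conjugation, which affects neither its kernel nor its surjectivity.

\subsection*{The hypotheses}
Condition (1) says that clean neighborhoods are finitely dominated. Condition (3) says that, for a cofinal sequence $\{U_i\}$, all of the finiteness obstructions $\sigma(U_i)\in\widetilde K_0(\Z[\pi_1U_i])$ vanish. By Wall's theorem \cite{W}, each $U_i$ then has the homotopy type of a finite complex. So does every clean neighborhood $U$, because it is obtained from some $U_i$ by gluing on a compact polyhedron. Taking a mapping cylinder, we obtain a \emph{finite model} for $U$: a finite CW pair $(K,\partial U)$ with a homotopy equivalence $K\to U$ rel $\partial U$. This is our only use of (1) and (3).

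Condition (2) says that the sequence $\{\pi_1U_i\}$, with its inclusion induced maps $\lambda_i\colon\pi_1U_i\to\pi_1U_{i-1}$, is pro-equivalent to a sequence of finitely presented groups $G_i$ and surjections $\mu_i\colon G_i\to G_{i-1}$ with perfect kernels. An extension of one perfect group by another is perfect, so composites of the $\mu_i$ are again surjections with perfect kernels. After passing to subsequences we therefore have homomorphisms
\begin{equation}\label{ladder}
\pi_1U_i\xrightarrow{\ f_i\ }G_i\xrightarrow{\ g_i\ }\pi_1U_{i-1}
\qquad\text{with}\qquad g_if_i=\lambda_i,\quad f_ig_{i+1}=\mu_{i+1}.
\end{equation}

We will use one more fact from group theory. If a finitely generated group $A$ maps onto a finitely presented group $G$, the kernel is the normal closure of a finite set. Indeed, $G$ has a finite presentation on the images of the generators of $A$.

\subsection*{Locally finite homology}
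Fix a clean neighborhood $U$ and put $\Lambda=\Z[\pi_1U]$. Homology and cohomology of subpolyhedra of $U$ are taken with local coefficients in $\Lambda$. Thus $H_*(X)$ is the integral homology of the preimage of $X$ in the universal cover $\widetilde U$. For a closed subpolyhedron $X$, the \emph{locally finite} homology $H^\lf_*(X)$ is computed from chains that assign an arbitrary coefficient in $\Lambda$ to each simplex of $X$. If $X\subset X'$ and $X'\setminus X$ has compact closure, the quotient of their locally finite chain complexes is the ordinary chain complex of $(X',X)$. This gives a natural exact sequence
\begin{equation}\label{les}
H_{j+1}(X',X)\xrightarrow{\ \partial\ }H_j^\lf(X)\longrightarrow H_j^\lf(X')\longrightarrow H_j(X',X).
\end{equation}
In particular, when $X$ is a neighborhood of infinity, passing to a regular neighborhood of $X$ does not change $H^\lf_*$.

\begin{lemma}\label{duality}
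Let $U$ be a clean neighborhood.
\begin{enumerate}
\item[(a)] $H_j^\lf(U)\cong H^{n-j}(U,\partial U)$ for all $j$, and these are the homology modules of a bounded complex of finitely generated free $\Lambda$-modules.
\item[(b)] For all sufficiently small clean neighborhoods $V$, the map $H_*^\lf(U)\to H_*(U,V)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The cells dual to the simplices of a triangulation form a CW structure on $U$ relative to $\partial U$. They identify locally finite $j$-chains of $U$ with cellular $(n-j)$-cochains of $(U,\partial U)$. This is Poincar\'e--Lefschetz duality. (The orientation character $w$ does no harm, since $g\mapsto w(g)g$ identifies the twisted coefficients with $\Lambda$.) Computing cohomology from a finite model gives the rest of (a).

The finite model also shows that the identity of $U$ is homotopic rel $\partial U$ to a map into a compact polyhedron $C\subset U$. Suppose $V\subset U\setminus C$, and triangulate $U$ with $C$ and $V$ as subcomplexes. Let $D$ be the union of $\partial U$ and the cells dual to simplices not in $V$. Then $D$ is a subcomplex of the dual structure and contains $C$. Under duality, the map in (b) is the restriction $H^*(U,\partial U)\to H^*(D,\partial U)$. It is injective because the identity of $(U,\partial U)$ factors through $(D,\partial U)$ up to homotopy.
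\end{proof}

\section{Embedding up to homotopy}\label{embedding}

Let $Q$ be an $n$-manifold and $Y\subset Q$ a compact subpolyhedron with $\dim(Y\setminus\partial Q)\leq k<n$. We use two standard facts, for $d\leq k$.

\begin{itemize}
\item \emph{Simplicial approximation} (as in the proof of \cite[Theorem 2C.5]{Ha}). A space obtained from $Y$ by attaching finitely many cells of dimension $\leq d$ is homotopy equivalent rel $Y$ to a compact polyhedron $K\supset Y$ with $\dim(K\setminus Y)\leq d$.
\item \emph{General position} (\cite[Chapter 5]{RS}, \cite[Chapter 6]{Z}). For such a $K$, any map $K\to Q$ extending the inclusion of $Y$ is homotopic rel $Y$ to a PL map $f$ with $f(K\setminus Y)\subset\inte Q$ whose singular set has dimension $\leq d+k-n$. The \emph{singular set} is the closure of $\{x: f^{-1}f(x)\neq\{x\}\}$.
\end{itemize}

\begin{lemma}[after Stallings]\label{embed}
Let $Q$ and $Y$ be as above, with $d\leq k\leq n-3$. Let $K$ be obtained from $Y$ by attaching finitely many cells of dimension $\leq d$, and let $f\colon K\to Q$ extend the inclusion of $Y$. Assume that $d+k<n$, or that $f$ is $(d+k-n+1)$-connected. Then there is a compact polyhedron $L$, with
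\[
Y\subset L\subset Y\cup\inte Q\qquad\text{and}\qquad\dim(L\setminus\partial Q)\leq k,
\]
such that $f$ is homotopic rel $Y$ to a homotopy equivalence $K\to L$ followed by the inclusion $L\hookrightarrow Q$.
\end{lemma}

\begin{proof}
We use induction on $d$. Make $K$ a polyhedron and put $f$ in general position, so that its singular set $S$ has dimension at most $s=d+k-n$. If $s<0$, as happens whenever $d\leq2$, then $f$ is an embedding and we take $L=f(K)$.

Suppose $s\geq0$, and put $Y'=f(K)$. This is the adjunction space $K\cup_{f|S}f(S)$. Let $E$ be the union of $K$ with the mapping cylinder of $S\to f(S)$. Collapsing the cylinder gives a homotopy equivalence $q\colon E\to Y'$ that extends $f$.

The cells of $E\setminus K$ have dimension $\leq s+1$, and $f$ is $(s+1)$-connected. Hence $q$, viewed as a map into $Q$, is homotopic rel $K$ to $fr$ for some retraction $r\colon E\to K$. Let $E'$ be the mapping cylinder of $r$, with the segments over points of $K$ collapsed. Then $E'$ deformation retracts to $K$, it is obtained from $E$ by attaching cells of dimension $\leq s+2$, and the homotopy extends $q$ to a map $E'\to Q$.

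Put $K'=E'\cup_qY'$. The map just constructed induces a map $f'\colon K'\to Q$ extending the inclusion of $Y'$. The composite $h\colon K\hookrightarrow E'\to K'$ is a homotopy equivalence, is the identity on $Y$, and satisfies $f'h=f$. So $f'$ is as highly connected as $f$. Now $K'$ is obtained from $Y'$ by attaching cells of dimension $\leq s+2\leq d-1$, while $Y'\subset Y\cup\inte Q$ and $\dim(Y'\setminus\partial Q)\leq k$. Apply the inductive hypothesis to $(Y',K',f')$ and compose with $h$.
\end{proof}

Following \cite{G}, call a clean neighborhood $V$ a \emph{generalized $1$-neighborhood} if $\partial V$ is connected and $\pi_1\partial V\to\pi_1V$ is an isomorphism.

\begin{lemma}\label{complement}
Let $U$ be a clean neighborhood and $L$ a compact connected polyhedron with $\partial U\subset L\subset U$ and $\dim(L\setminus\partial U)\leq n-3$. Suppose that $\pi_1L\to\pi_1U$ is an isomorphism. Let $N$ be a regular neighborhood of $L$ in $U$, and put $V=\overline{U\setminus N}$. Then $V$ is a generalized $1$-neighborhood and $\pi_1V\to\pi_1U$ is an isomorphism. If $L\hookrightarrow U$ is a homotopy equivalence, then $V$ is a homotopy collar.
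\end{lemma}

\begin{proof}
Since $N\setminus L$ is homeomorphic to $\partial V\times[0,1)$, the inclusions $\partial V\hookrightarrow N\setminus L$ and $V\hookrightarrow U\setminus L$ are homotopy equivalences. Deleting boundary components and a polyhedron of codimension $\geq3$ from a manifold changes neither $\pi_0$ nor $\pi_1$. So $\partial V$ and $V$ are connected, and $\partial V\hookrightarrow N$ and $V\hookrightarrow U$ induce isomorphisms on $\pi_1$. The same is true of $N\hookrightarrow U$, and hence of $\partial V\hookrightarrow V$.

If $L\hookrightarrow U$ is a homotopy equivalence, excision gives $H_*(V,\partial V)\cong H_*(U,N)=0$, with coefficients in $\Z[\pi_1U]=\Z[\pi_1V]$. Whitehead's theorem finishes the proof.
\end{proof}

\begin{corollary}\label{one}
The interior of every clean neighborhood $U$ contains a generalized $1$-neighborhood $V$ for which $\pi_1V\to\pi_1U$ is an isomorphism.
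\end{corollary}

\begin{proof}
Apply Lemma~\ref{embed}, with $d=k=2$ and $Y=\partial U$, to the union of $\partial U$ and the $2$-skeleton of a finite model. Then apply Lemma~\ref{complement}.
\end{proof}

\section{Proof of the Main Theorem: an outline}\label{outline}

Call a clean neighborhood $W$ \emph{$2$-acyclic} if $H_j^\lf(W)=0$ for $j\leq2$, with coefficients in $\Z[\pi_1W]$. By Lemma~\ref{duality}(a), a homotopy collar has no locally finite homology at all, so $2$-acyclicity is a natural intermediate goal. The proof has three steps.

\begin{enumerate}
\item[I.] Find a cofinal sequence $\{W_i\}$ whose fundamental groups map onto one another with perfect kernels (Proposition~\ref{realize}).
\item[II.] Inside each $W_i$, find a $2$-acyclic neighborhood (Proposition~\ref{key}).
\item[III.] Inside each $2$-acyclic neighborhood, find a homotopy collar (Proposition~\ref{collar}).
\end{enumerate}

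In Steps I and II we enlarge a generalized $1$-neighborhood $V$ inside a clean neighborhood $U$ with $V\subset\inte U$. The region $R=U\setminus\inte V$ is compact, and it is connected because $U$ and $\partial V$ are. Since $\pi_1\partial V\cong\pi_1V$, van Kampen's theorem gives
\begin{equation}\label{vk}
\pi_1Y\xrightarrow{\ \cong\ }\pi_1(V\cup Y)
\quad\text{for every connected polyhedron $Y$ with }\partial V\subset Y\subset R.
\end{equation}
In particular $\pi_1R\cong\pi_1U$.

\section{Obtaining neighborhoods with prescribed fundamental groups}\label{groups}

\begin{proposition}\label{realize}
There is a cofinal sequence $\{W_i\}$ of clean neighborhoods such that $\pi_1W_j\to\pi_1W_i$ is onto, with perfect kernel, whenever $i<j$.
\end{proposition}

\begin{proof}
Start from \eqref{ladder}. Each $f_i$ is onto because $\mu_{i+1}$ is, and $\ker f_i\subset\ker\lambda_i$. By Corollary~\ref{one}, choose a generalized $1$-neighborhood $V_i\subset\inte U_i$ with $\pi_1\partial V_i\cong\pi_1V_i\cong\pi_1U_i$, and identify these three groups.

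Choose finitely many loops in $\partial V_i$ that normally generate $\ker f_i$. They contract in $U_{i-1}$, and so by \eqref{vk} they contract in $R_i=U_{i-1}\setminus\inte V_i$. Lemma~\ref{embed}, with $d=k=2$, gives a polyhedron $Y_i\subset\partial V_i\cup\inte R_i$ that is homotopy equivalent rel $\partial V_i$ to $\partial V_i$ with $2$-cells attached along these loops. Let $W_i\subset U_{i-1}$ be a regular neighborhood of $V_i\cup Y_i$. Then $\pi_1W_i$ is identified with $G_i$ in such a way that $V_i\hookrightarrow W_i$ induces $f_i$.

If $j$ is so large that $U_{j-1}\subset V_i$, then $V_j\subset W_j\subset V_i\subset W_i$. The inclusion $V_j\hookrightarrow W_i$ induces
\[
f_i\lambda_{i+1}\cdots\lambda_j=\mu_{i+1}\cdots\mu_jf_j .
\]
Since $f_j$ is onto, $W_j\hookrightarrow W_i$ induces $\mu_{i+1}\cdots\mu_j$. A subsequence of $\{W_i\}$ therefore has the required properties.
\end{proof}

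\section{Obtaining $2$-acyclic neighborhoods}\label{acyclic}

This section contains the heart of the proof. Fix a member $U$ of the sequence $\{W_i\}$ from Proposition~\ref{realize}. Put $G=\pi_1U$, and take all homology with coefficients in $\Lambda=\Z G$.

\begin{lemma}\label{fg}
Let $X\subset\inte U$ be a closed connected polyhedral neighborhood of infinity with $\pi_1X\to G$ an isomorphism. Then $H_j^\lf(X)=0$ for $j\leq1$, and $H_2^\lf(X)$ is a finitely generated $\Lambda$-module.
\end{lemma}

\begin{proof}
Passing to a regular neighborhood, we may assume that $X$ is clean. By Lemma~\ref{duality}(b), $H_j^\lf(X)$ injects into $H_j(X,W_m)$ for large $m$. The latter vanishes for $j\leq1$, because in $\widetilde U$ the preimage of $X$ is simply connected and the preimage of $W_m$ is connected.

By Lemma~\ref{duality}(a), $H_*^\lf(X)$ is the homology of a bounded complex $F_*$ of finitely generated free modules. This complex is exact below degree $2$, so it splits there. Hence its $2$-cycles form a direct summand of $F_2$ and are finitely generated.
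\end{proof}

\begin{proposition}\label{key}
$U$ contains a $2$-acyclic clean neighborhood.
\end{proposition}

\begin{proof}
Apply Corollary~\ref{one} to $W_m$, for large $m$. We obtain a generalized $1$-neighborhood $V\subset\inte U$ such that $\pi_1V\to G$ is onto with perfect kernel $P$ and, by Lemma~\ref{duality}(b), the map $H_2^\lf(U)\to H_2(U,V)$ is injective. Put $B=\partial V$ and $R=U\setminus\inte V$. By \eqref{vk}, $\pi_1R=G$, and $\pi_1B\to\pi_1R$ is onto with kernel $P$.

\medskip
\emph{Adding $2$-cells.} The preimage of $B$ in $\widetilde R$ is connected with fundamental group $P$, so $H_1(B)=P/[P,P]=0$. Therefore
\[
\pi_2(R)\cong H_2(R)\longrightarrow H_2(R,B)
\]
is onto. Choose finitely many loops in $B$ that normally generate $P$, and for each a singular disk in $R$ that it bounds. By adding a suitable $2$-sphere to each disk, arrange that every disk represents $0$ in $H_2(R,B)$.

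Apply Lemma~\ref{embed}, with $d=k=2$, to $B$ with these disks attached. We get a polyhedron $Y$, with $B\subset Y\subset B\cup\inte R$ and $\dim(Y\setminus B)\leq2$, such that $\pi_1Y\to G$ is an isomorphism and $H_2(Y,B)\to H_2(R,B)$ is zero. Put $X=V\cup Y$, so that $\pi_1X\cong G$ by \eqref{vk}. In the commutative square
\[
\begin{CD}
H_2^\lf(X) @>>> H_2(X,V)=H_2(Y,B)\\
@VVV @VV{0}V\\
H_2^\lf(U) @>>> H_2(U,V)=H_2(R,B)
\end{CD}
\]
the bottom map is injective. Hence the left map is zero, and \eqref{les} shows that
\begin{equation}\label{onto}
\partial\colon H_3(R,Y)=H_3(U,X)\longrightarrow H_2^\lf(X)\quad\text{is onto.}
\end{equation}

\medskip
\emph{Adding $3$-cells.} Every $z\in H_3(R,Y)$ is represented by a singular disk $(D^3,S^2)\to(R,Y)$. To see this, recall that for a simply connected space the Hurewicz map is bijective in degree $2$ and onto in degree $3$. Both $\widetilde R$ and the preimage $\widetilde Y$ of $Y$ are simply connected. So the boundary of $z$ is represented by a sphere in $\widetilde Y$ that bounds a disk in $\widetilde R$. The difference between $z$ and this disk comes from $H_3(\widetilde R)$, so it is represented by a $3$-sphere, which we add to the disk.

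By \eqref{onto} and Lemma~\ref{fg}, there are finitely many such disks whose images under $\partial$ generate $H_2^\lf(X)$. Attach them to $Y$. The resulting complex maps to $R$ by an isomorphism on $\pi_1$. Since $n\geq6$, Lemma~\ref{embed} applies with $d=k=3$: it asks at most that the map be $1$-connected. We get a polyhedron $Z$, with $Y\subset Z\subset B\cup\inte R$, that is homotopy equivalent rel $Y$ to $Y$ with these $3$-cells attached, compatibly with the maps to $R$.

Put $X'=V\cup Z$. Then $\pi_1X'\cong G$, the group $H_j(X',X)=H_j(Z,Y)$ vanishes for $j\leq2$, and $\partial\colon H_3(X',X)\to H_2^\lf(X)$ is onto by naturality. Now \eqref{les} and Lemma~\ref{fg} give $H_j^\lf(X')=0$ for $j\leq2$. A regular neighborhood of $X'$ in $\inte U$ has fundamental group $G$, and is the required $2$-acyclic neighborhood.
\end{proof}

\section{Obtaining homotopy collars}\label{collars}

\begin{lemma}[after Wall]\label{wall}
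A $2$-acyclic clean neighborhood $W$ has a finite model in which all cells outside $\partial W$ have dimension $\leq n-3$.
\end{lemma}

\begin{proof}
Put $d=n-3\geq3$ and $\Lambda=\Z[\pi_1W]$. Let $K$ be any finite model, and let $A$ be the union of $\partial W$ and the $(d-1)$-skeleton of $K$. Then $A$ is connected, $\pi_1A\cong\pi_1K$, and $(K,A)$ is $(d-1)$-connected.

The cellular cochain complex $C^*=C^*(K,A;\Lambda)$ is bounded, finitely generated and free, and it vanishes below degree $d$. For $j>d$, Lemma~\ref{duality}(a) gives
\[
H^j(K,A)=H^j(K,\partial W)\cong H^\lf_{n-j}(W)=0 .
\]
Splitting from the top degree down, we see that $C^*$ is the direct sum of a contractible complex and a finitely generated stably free module in degree $d$. Dualizing, $H_j(K,A)=0$ for $j\neq d$, and $H_d(K,A)$ is finitely generated and stably free.

Wedging a $d$-disk onto $K$ at a vertex, and including its boundary sphere in $A$, adds a summand $\Lambda$ to $H_d(K,A)$. It changes neither $\pi_1A$ nor the homotopy type of $K$. So we may assume that $H_d(K,A)$ is free. By the Hurewicz theorem it equals $\pi_d(K,A)$. Attach $d$-cells to $A$ according to a basis. The resulting complex maps to $K$, rel $A$, by a map inducing isomorphisms on $\pi_1$ and on homology with coefficients in $\Lambda$. This map is a homotopy equivalence, by Whitehead's theorem.
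\end{proof}

\begin{proposition}\label{collar}
Every $2$-acyclic clean neighborhood $W$ contains a clean neighborhood that is a homotopy collar.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{embed}, with $d=k=n-3$ and $Y=\partial W$, to the model from Lemma~\ref{wall}. The connectivity hypothesis holds because the map to $W$ is a homotopy equivalence. We get a compact polyhedron $L\supset\partial W$ such that $\dim(L\setminus\partial W)\leq n-3$ and $L\hookrightarrow W$ is a homotopy equivalence. Now apply Lemma~\ref{complement}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Propositions~\ref{key} and \ref{collar}, every member of the cofinal sequence of Proposition~\ref{realize} contains a homotopy collar neighborhood of infinity. So $M$ has arbitrarily small such neighborhoods, and any one of them is a pseudo-collar.
\end{proof}

\begin{remark}
The proof shows where each hypothesis is needed. Perfectness enters only through the equation $H_1(B)=0$ in Proposition~\ref{key}. The vanishing of $\sigma_\infty(M)$ is what makes the module in Lemma~\ref{wall} stably free rather than merely projective. The bound $n\geq6$ is used to add the $3$-cells and to have $d\geq3$ in Lemma~\ref{wall}.
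\end{remark}

\begin{remark}
By the weak $h$-cobordism theorem, a pseudo-collar of dimension $\geq5$ with stable fundamental group at infinity contains an open collar neighborhood of infinity \cite[Section 2]{GT3}. With that addition, the argument above also proves the existence half of Theorem~\ref{sieb}.
\end{remark}

\section{Questions}

The Main Theorem has been extended in two directions, and we have not tried to reach either by the present method.

Gu \cite{Gu} characterizes pseudo-collarable manifolds whose boundary may be noncompact. There the frontier of a neighborhood of infinity is only part of its boundary, so duality leads to locally finite homology relative to the remaining part. Does a relative form of Proposition~\ref{key} give a direct proof of his theorem?

Guilbault and Tinsley \cite{GT5} weaken perfect semistability and obtain near pseudo-collars. Under their hypothesis the group $H_1(B)$ in Proposition~\ref{key} need not vanish. Can the $2$-cells still be chosen to be null-homologous, after replacing $\Lambda$ by the group ring of a suitable quotient of $G$?

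\begin{thebibliography}{99}

\bibitem{DR} A.~N. Dranishnikov and D. Repov\v s, \emph{Embedding up to homotopy type in Euclidean space}, Bull. Austral. Math. Soc. 47 (1993), 145--148.

\bibitem{Gu} S. Gu, \emph{Characterization of pseudo-collarable manifolds with boundary}, arXiv:1807.11405.

\bibitem{G} C.~R. Guilbault, \emph{Manifolds with non-stable fundamental groups at infinity}, Geom. Topol. 4 (2000), 537--579.

\bibitem{GT3} C.~R. Guilbault and F.~C. Tinsley, \emph{Manifolds with non-stable fundamental groups at infinity, III}, Geom. Topol. 10 (2006), 541--556.

\bibitem{GT4} C.~R. Guilbault and F.~C. Tinsley, \emph{Spherical alterations of handles: embedding the manifold plus construction}, arXiv:1108.5166.

\bibitem{GT5} C.~R. Guilbault and F.~C. Tinsley, \emph{Noncompact manifolds that are inward tame}, arXiv:1509.00918.

\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

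\bibitem{HR} B. Hughes and A. Ranicki, \emph{Ends of Complexes}, Cambridge Tracts in Mathematics 123, Cambridge University Press, 1996.

\bibitem{RS} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Si} L.~C. Siebenmann, \emph{The obstruction to finding a boundary for an open manifold of dimension greater than five}, PhD thesis, Princeton University, 1965.

\bibitem{St} J.~R. Stallings, \emph{The embedding of homotopy types into manifolds}, mimeographed notes, Princeton University, 1965.

\bibitem{W} C.~T.~C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\bibitem{Z} E.~C. Zeeman, \emph{Seminar on Combinatorial Topology}, IH\'ES and University of Warwick, 1963--1966.

\end{thebibliography}

\end{document}
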